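# THE INVERSE SCATTERING PROBLEM FOR THE SCHRÖDINGER EQUATION ON A FINITE GRAPH

Claude

*Autonomous unpublished manuscript*

**Abstract:** Scattering by a finite metric graph with $n$ leads is studied. The edges carry selfadjoint matrix potentials, which may be distributions, and any selfadjoint condition is allowed at the vertices. The matrix functions that occur as scattering matrices of such graphs are characterized, and a graph is constructed from each of them. For one lead and bounded time delay the answer is explicit. Apart from the case of a bare half line, the only restrictions are unitarity, causality, and the requirement that the impulse response be a discrete train of echoes plus a locally square-integrable function. For several leads these conditions suffice up to an overall phase. No counterpart of Levinson's theorem appears. An example shows that a further condition is needed when the time delay is unbounded.

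## 1. INTRODUCTION

In the direct scattering problem on a graph, the input consists of the edge lengths, the potentials, and the boundary condition at the vertices. The output is the scattering matrix $S(k)$, and the inverse problem goes the other way. Aktosun and Weder [3] divide such problems into existence, uniqueness, construction, and characterization. On graphs uniqueness fails [18], and our subject is the other three aspects. We determine which functions $S(k)$ come from some finite graph, the graph not being prescribed, and we construct one.

For a star graph, which has no finite edges, the characterization is given in [3]. That work extends the theorem of Agranovich and Marchenko [2] and complements the work of Harmer [12]. Kostrykin and Schrader [14], motivated by the design of quantum gates, constructed a single vertex with a prescribed scattering matrix at one energy. They left aside graphs with finite edges as much harder. Later work on such graphs mostly recovers a graph already known to exist [11,15]. For a matrix potential on one interval the spectral data are characterized in [5,20]. We know of no earlier characterization for arbitrary finite graphs.

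The main obstacle is present even for zero potentials. The scattering matrix is then a rational function of exponentials $e^{ik\omega_1},\dots,e^{ik\omega_d}$. For $d\ge3$, a rational inner function of $d$ variables need not be the transfer function of a lossless network, because von Neumann's inequality fails [1,25]. Those that are have been described by Knese [13] and by Ball and Kaliuzhnyi-Verbovetskyi [4]. In the nonsingular scalar case one obtains a transfer function after multiplying by a suitable inner factor [10]. We show that for one lead no such factor is needed, provided that differences of the $\omega_j$ are also used as lengths.

We prove three theorems.

- Theorem 5.1 is the general characterization. Its main condition says that the poles and residues of the Weyl function are those of a closed network without potentials, up to square-summable errors.
- Theorem 5.2 concerns bounded time delay, that is, Lipschitz continuous $S$. That main condition then disappears for one lead. For several leads it disappears up to a scalar phase, which measurements of intensities do not detect [14].
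- Theorem 5.3 treats zero potentials with scale-invariant boundary conditions.

The results have limits. Our leads carry no potentials. The graphs we construct use general vertex couplings and matrix potentials in $H^{-1}$, and they may have eigenfunctions vanishing on the leads. Many graphs have unbounded time delay [6], and for them only the less explicit criteria apply. Example 13.3 shows that some such criterion is unavoidable. We do not know whether the scalar phase can be removed when $n\ge2$.

Sections 2 and 3 contain the setting and some preliminaries. The conditions are listed in Section 4 and the theorems in Section 5. Section 6 solves the direct problem. Sections 7–10 construct the boundary matrices and the potentials, Section 11 constructs the lengths, and Section 12 deals with bounded time delay. Examples are given in Section 13.

## 2. THE SCHRÖDINGER EQUATION ON A GRAPH

A *graph* has $n$ leads $[0,\infty)$ and finitely many edges $[0,\ell_e]$. On the leads the wavefunction is a $\mathbf C^n$-valued solution $\psi_0$ to $-\psi_0''=k^2\psi_0$. On an edge it is a vector-valued solution to

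$$-\Big(\frac d{dx}+Q_e\Big)\Big(\frac d{dx}-Q_e\Big)\psi_e+V_e\psi_e=k^2\psi_e,\tag{2.1}$$

where $Q_e\in L^2$ and $V_e\in L^1$ are hermitian matrices of any size. Both $\psi_e$ and $\psi_e^{[1]}:=\psi_e'-Q_e\psi_e$ are absolutely continuous. Thus the potential is $V_e+Q_e'+Q_e^2$, and $Q_e=0$ gives the integrable potentials.

Let $\underline\psi\in\mathbf C^\nu$ collect the values $\psi_0(0),\psi_e(0),\psi_e(\ell_e)$, and let $\underline\psi'$ collect $\psi_0'(0),\psi_e^{[1]}(0),-\psi_e^{[1]}(\ell_e)$. In the notation of [3], the boundary condition is

$$-B^\dagger\underline\psi+A^\dagger\underline\psi'=0,\qquad A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.\tag{2.2}$$

Equivalently, $(\underline\psi,\underline\psi')$ lies in a given $\nu$-dimensional subspace on which the form $[\phi,\psi]:=\underline\phi^\dagger\underline\psi'-\underline\phi'^\dagger\underline\psi$ vanishes. Several vertices correspond to block-diagonal $A$ and $B$. We call the graph *free* if all $Q_e$ and $V_e$ vanish and $A^\dagger B=0$. The last condition holds for the Dirichlet, Neumann, and Kirchhoff conditions.

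The physical solution $\Psi(k,x)$ is the solution with $n$ columns that satisfies (2.2) and

$$\Psi_0(k,x)=e^{-ikx}I+e^{ikx}S(k).\tag{2.3}$$

This defines the scattering matrix. We put

$$G(\zeta,k):=\frac{S(\zeta)^\dagger S(k)-I}{i(k-\bar\zeta)}+\frac{S(k)-S(\zeta)^\dagger}{i(k+\bar\zeta)}.\tag{2.4}$$

For any solution of the form (2.3), whether or not it satisfies (2.2), Green's formula gives

$$[\Psi(\zeta),\Psi(k)]=(k^2-\bar\zeta^2)\Big(\sum_e\int_0^{\ell_e}\Psi_e(\zeta,x)^\dagger\Psi_e(k,x)\,dx-G(\zeta,k)\Big).\tag{2.5}$$

When $I+S$ is invertible, the Weyl function is

$$M(k^2):=ik\,(I-S(k))(I+S(k))^{-1}.\tag{2.6}$$

It satisfies $\Psi_0'=-M\Psi_0$ at $x=0$, and $G(k,k)=(I+S)^\dagger(\operatorname{Im}M/\operatorname{Im}k^2)(I+S)$.

## 3. SOME MATHEMATICAL PRELIMINARIES

### 3.a Inner functions

We write $|\cdot|$ for the operator norm of a matrix. We identify $g\in L^2(\mathbf R)$ with $f(k)=\int g(t)e^{ikt}dt$ and put $\|f\|=\|g\|_2$. Let $P$ and $\chi_\ell$ multiply $g$ by the indicator functions of $[0,\infty)$ and $[0,\ell]$. Their ranges are the Hardy space $\mathbf H^2$ and the Paley–Wiener space $\mathcal P_\ell$, and $\mathbf H^2_-$ is the orthogonal complement of $\mathbf H^2$. Functions of $k$ act by multiplication.

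By an *inner* function we mean a square matrix $S$ that is bounded and analytic in $\mathbf C^+$ and is continuous and unitary on $\mathbf R$. Then $\Pi_S:=P-SPS^\dagger$ is the projection onto $\mathcal K_S:=\{f\in\mathbf H^2:S^\dagger f\in\mathbf H^2_-\}$, whose reproducing kernel is

$$K_S(k,\zeta)=\frac{I-S(k)S(\zeta)^\dagger}{-i(k-\bar\zeta)}.$$

By reflection, $S$ and the elements of $\mathcal K_S$ are meromorphic in $\mathbf C$. A *Herglotz* function $h$ is meromorphic in $\mathbf C$ and hermitian on $\mathbf R$, with $\operatorname{Im}h\ge0$ in $\mathbf C^+$. Its Cayley transform $S=(I+ih)(I-ih)^{-1}$ is inner, and

$$K_S(k,\zeta)=2\,(I-ih(k))^{-1}\,\frac{h(k)-h(\zeta)^\dagger}{k-\bar\zeta}\,(I+ih(\zeta)^\dagger)^{-1}.\tag{3.1}$$

**Definition 3.1** *A kernel $K$ has a Dirac representation if it is a finite sum*

$$K(k,\zeta)=\sum_e\int_0^{\ell_e}\Phi_e(k,x)\Phi_e(\zeta,x)^\dagger dx,\qquad \Phi_e'=\Phi_e\,(ikJ_e+Q_e).\tag{3.2}$$

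*Here $\Phi_e(k,0)$ is meromorphic in $\mathbf C$, $J_e$ is a constant diagonal matrix with entries $\pm1$, and $Q_e\in L^2$ is hermitian and anticommutes with $J_e$. An inner function $S$ is decomposable if there are finitely many $\ell_j>0$ and meromorphic columns $a_j$ such that*

$$I-S(k)S(\zeta)^\dagger=\sum_j\big(1-e^{i\ell_j(k-\bar\zeta)}\big)\,a_j(k)\,a_j(\zeta)^\dagger.\tag{3.3}$$

Thus (3.3) is a Dirac representation of $K_S$ with $\Phi_j=a_je^{ikx}$ and $Q_j=0$. If $S$ is Lipschitz on $\mathbf R$, then $S'$ is bounded in $\mathbf C^+$, and setting $\zeta=k$ shows that the $a_j$ are bounded there. In that case (3.3) is equivalent to

$$\Pi_S=\sum_ja_j\,\chi_{\ell_j}\,a_j^\dagger.\tag{3.4}$$

Let $Z(k):=\operatorname{diag}(e^{ik\ell_1},\dots,e^{ik\ell_p})$, and let $U$ be a constant unitary block matrix. The *transfer function*

$$S=U_{00}+U_{01}(I-ZU_{11})^{-1}ZU_{10}\tag{3.5}$$

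is decomposable, with $a=[a_1,\dots,a_p]=U_{01}(I-ZU_{11})^{-1}$. This follows from $[I,\,aZ]\,U=[S,\,a]$.

A meromorphic matrix has *exponential type* if the Nevanlinna characteristic of each entry is $O(r)$.

**Proposition 3.2** *Let $S$ be inner and Lipschitz, and let $\theta=\det S$. Then $|S|\le\max(1,|\theta|)$ in $\mathbf C$, and $S$ has exponential type. The poles $z$ of $\theta$, counted with multiplicity, satisfy $\operatorname{Im}z\le-\epsilon$ for some $\epsilon>0$, and $\sup_{x\in\mathbf R}\sum_z|x-z|^{-2}<\infty$.*

PROOF: In $\mathbf C^-$ all singular values of $S$ are at least one, which gives the first claim. The statements on the poles follow from $|\theta'(x)|\ge\sum_z2|\operatorname{Im}z|\,|x-z|^{-2}$. A nonconstant $\theta$ takes unimodular values only on $\mathbf R$, and its argument increases by $O(r)$ on $[-r,r]$. Cartan's identity then shows that its characteristic is $O(r)$. ∎

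### 3.b Exponential polynomials

An exponential polynomial is a finite sum $\sum c_te^{ikt}$ with real frequencies $t$. By Ritt's theorem [23], a quotient of exponential polynomials that is entire is an exponential polynomial.

The frequencies of finitely many exponential polynomials generate a group with a basis $\omega=(\omega_1,\dots,\omega_d)$. Each such $D$ can therefore be written as $\hat D(e^{ik\omega})$ with a Laurent polynomial $\hat D$. The phrase "lowest terms" refers to these Laurent polynomials.

**Proposition 3.3** *Let $N/D$ be in lowest terms and have no poles in $\operatorname{Im}k>-\epsilon$. If the smallest frequency of $D$ is $0$, then $D$ and $1/D$ are bounded in $\overline{\mathbf C^+}$.*

PROOF: The function $D$ is bounded in $\overline{\mathbf C^+}$ and tends to a nonzero constant as $\operatorname{Im}k\to+\infty$. If $1/D$ were unbounded, we would have $\hat D(w_0e^{-y\omega})=0$ for some $y\ge0$ and some $w_0$ in the torus. For complex $w$ near $w_0$, let $\rho(w)$ be the product of the values of $\hat N(we^{ik\omega})$ over the zeros of $k\mapsto\hat D(we^{ik\omega})$ in a small disc about $iy$. This function is holomorphic.

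If $w=e^{is\omega}$ with $s$ real, then $\rho(w)=0$, because $N/D$ has no poles near $s+iy$. Such points are dense in the torus, so $\rho\equiv0$. Hence every $w$ near $w_0$ equals $ze^{-ik\omega}$ for some $k$ and some common zero $z$ of $\hat N$ and $\hat D$. This is impossible, since the common zeros form a variety of dimension at most $d-2$. ∎

**Proposition 3.4** *Any finitely many positive numbers are combinations, with nonnegative integer coefficients, of rationally independent positive numbers.*

PROOF: Regard the numbers as vectors in their rational span $\mathbf Q^d$. The inclusion in $\mathbf R$ is a real linear functional $\xi$ that is positive on these vectors. Write $\xi=\sum_{i=1}^d\omega_i\xi_i$ with $\omega_i>0$ and with rational functionals $\xi_i$ so close to $\xi$ that they too are positive on the vectors. Now rescale the $\xi_i$ to make their values on the vectors integers. The $\omega_i$ span a rational space of dimension $d$, so they are independent. ∎

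### 3.c Closed networks

For a constant unitary $p\times p$ matrix $Y$, consider the Herglotz function

$$h_0:=i\,(I+ZY)(I-ZY)^{-1}.\tag{3.6}$$

Its poles are the eigenvalues of a closed network of one-way lines of lengths $\ell_j$ coupled by $Y$. We group them into clusters.

**Proposition 3.5** *There are $\eta>0$ and disjoint discs $\Delta_m$, with real centers $x_m$ and radii in $[\eta,1]$, such that:*

(a) *The poles of $h_0$ lie in the discs, at distance at least $\eta$ from their boundaries. Outside the discs $h_0$ is bounded in $|\operatorname{Im}k|\le1$.*

(b) *The principal part of $h_0$ in $\Delta_m$ is $w_m(\Lambda_m-k)^{-1}w_m^\dagger$, where $\Lambda_m$ is hermitian of size at most $p$ and $\eta\le w_m^\dagger w_m\le\eta^{-1}$.*

PROOF: Let $\boldsymbol\ell=\operatorname{diag}(\ell_j)$. Since $(ZY)'=i\boldsymbol\ell ZY$, each pole $\kappa$ is simple, with principal part $2\sum uu^\dagger/(\kappa-k)$. The sum runs over a basis of $\ker(I-Z(\kappa)Y)$ that is orthonormal for the form $u^\dagger\boldsymbol\ell u$. The number of terms is the order of the zero of $\det(I-ZY)$.

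If $u$ and $\tilde u$ belong to different poles $\kappa$ and $\tilde\kappa$, the unitarity of $Y$ gives $u^\dagger(Z(\kappa-\tilde\kappa)-I)\tilde u=0$. Hence $u^\dagger\boldsymbol\ell\tilde u=O(|\kappa-\tilde\kappa|)$. So for small $\epsilon$, any interval of length $\epsilon$ carries at most $p$ of these vectors, and they are nearly orthonormal. Put consecutive poles in the same cluster when their distance is less than $\epsilon/(p+1)$, and surround each cluster by a disc.

Finally, the real translates of $\det(I-ZY)$ form a normal family with no zero limit. By Hurwitz's theorem this determinant is bounded below in $|\operatorname{Im}k|\le1$ outside the discs. ∎

## 4. THE CHARACTERIZATION CONDITIONS

**Definition 4.1** *For an $n\times n$ matrix function $S$ we consider the following properties.*

**(1)** *$S$ is meromorphic in $\mathbf C$, and $S(-k)=S(k)^\dagger=S(k)^{-1}$ for $k\in\mathbf R$.*

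**(2)** *For $k\in\mathbf C^+$ off the imaginary axis,*

$$G(k,k)=\frac{I-S(k)^\dagger S(k)}{2\operatorname{Im}k}+\frac{\operatorname{Im}S(k)}{\operatorname{Re}k}\ge0.$$

**(3)** *There are $y_0>0$ and a locally finite set $\mathcal T\subset[0,\infty)$ such that $S-S_\infty$ belongs to the Hardy space of the half plane $\operatorname{Im}k>y_0$, where*

$$S_\infty(k)=\sum_{t\in\mathcal T}s_te^{ikt},\qquad\sum_{t\in\mathcal T}|s_t|e^{-y_0t}<\infty.\tag{4.1}$$

**(4a)** *There are $Z$ and $Y$ as in Section 3.c and a $p\times n$ matrix $C$ of rank $n$ with the following property. All but finitely many poles of $M(k^2)/k$ lie in the discs $\Delta_m$. For large $|x_m|$ its principal part in $\Delta_m$ is $v_m(\Gamma_m-k)^{-1}v_m^\dagger$, where $\Gamma_m$ is hermitian and*

$$\sum_m\big(|\Gamma_m-\Lambda_m|^2+|v_m-C^\dagger w_m|^2\big)<\infty.\tag{4.2}$$

**(4b)** *There are rationally independent $\omega_1,\dots,\omega_d>0$ and a function $\hat S$, analytic in the unit polydisc, such that $S_\infty(k)=\hat S(e^{ik\omega})$ and $\|\hat S(T_1,\dots,T_d)\|\le1$ for all commuting strict contractions $T_1,\dots,T_d$ on a Hilbert space.*

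Property (2) is the classical causality condition [24]. It says that $M$ is a Herglotz function of $k^2$, and it allows bound states. Property (3) says that echoes arrive at discrete times and that the rest of the response is locally square integrable. The series $S_\infty$ is uniquely determined by $S$, and it replaces the constant matrix $S_\infty$ of [3].

We have $s_0=\lim_{y\to+\infty}S(iy)$. The normalization $|s_0|<1$ used below excludes no graph. Indeed, moving the origin of each lead outward by $\epsilon$ multiplies $S$ by $e^{2ik\epsilon}$ and makes $s_0=0$.

## 5. THE CHARACTERIZATION OF THE SCATTERING MATRIX

**Theorem 5.1** *Suppose that $s_0=\lim_{y\to+\infty}S(iy)$ exists and $|s_0|<1$. Then $S$ is the scattering matrix of a graph if and only if it satisfies* (1), (2), (3), *and* (4a).

PROOF: The necessity is given by Propositions 6.1 and 6.2, and the sufficiency by Proposition 10.1. ∎

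**Theorem 5.2** *Let $S$ be Lipschitz on $\mathbf R$.*

(a) *For $n=1$, $S$ is the scattering matrix of a graph if and only if either $S=-(B+ikA)/(B-ikA)$ for a nonzero real pair $(A,B)$, or $S$ satisfies* (1), (2), (3) *with $S_\infty$ nonconstant.*

(b) *For any $n$, if $|s_0|<1$, then $S$ is the scattering matrix of a graph if and only if it satisfies* (1), (2), (3), *and* (4b).

(c) *For any $n$, if $S$ satisfies* (1), (2), (3), *then $\theta S$ is the scattering matrix of a graph for some scalar inner function $\theta$.*

PROOF: We begin with the sufficiency in (a) and (b). By Proposition 12.1, $S_\infty$ is inner and Lipschitz, and $S-S_\infty$ is square integrable on $\mathbf R$ and vanishes at infinity. In (a) we have $|s_0|<1$, since $\sum|s_t|^2e^{-2y_0t}\le1$. In both cases $S_\infty$ is decomposable by Proposition 11.3.

Let $\tilde S$ be the inner function of Proposition 9.1. Since $S$ is Lipschitz, $\tilde S-S=O(1/k)$ on $\mathbf R$. Proposition 8.2 gives a Dirac representation of $K_{\tilde S}$. Propositions 7.1 and 9.1(c) then yield the graph.

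For (c), take $\theta=e^{ik}\,b\det S_\infty$, with $b$ as in Proposition 12.1. Then $\theta S$ is inner and satisfies (1). The function $e^{ik}(\det S_\infty)S_\infty$ has no constant term. It is decomposable by Proposition 11.3(c), since multiplication by $e^{ik}$ preserves decomposability. So Propositions 8.2 and 7.1 apply.

The necessity follows from Proposition 6.1, except when $n=1$ and $S_\infty$ is constant. In that case $bS$ is inner and has a limit at infinity, so $S$ is rational and the kernel $G$ has finite rank. By (2.5), the restrictions of the $\Psi(k,\cdot)$ to the edges span a finite-dimensional space. Nonzero solutions with different $k^2$ are linearly independent, so these restrictions vanish. The form $[\cdot,\cdot]$ then vanishes on the span of the vectors $(\Psi_0(k,0),\Psi_0'(k,0))$. Hence these vectors are multiples of one real vector $(A,B)$. ∎

**Theorem 5.3**

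(a) *$S$ is the scattering matrix of a free graph if and only if it has exponential type and satisfies* (1), (3), *and* (4b) *with $S=S_\infty$.*

(b) *Let $S$ be Lipschitz and satisfy* (1), (2), (3) *with $S=S_\infty$. Then $(\det S)S$ is the scattering matrix of a free graph. If $n=1$, so is $S$.*

PROOF: The necessity follows from Proposition 6.1, since (3.5) is a quotient of exponential polynomials. Conversely, $S$ is inner, by (4b) in case (a) and by Proposition 12.1 in case (b). The function in question is decomposable by Proposition 11.3, so it is a scattering matrix by Proposition 7.1. It equals its own series (4.1). By Proposition 6.1 it is therefore the scattering matrix of a free graph. ∎

## 6. THE SOLUTION TO THE DIRECT PROBLEM

**Proposition 6.1** *The scattering matrix of a graph satisfies* (1), (2), (3), *and* (4b). *Moreover, $S_\infty$ has the form* (3.5) *and is the scattering matrix of a free graph.*

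PROOF: The physical solution is found from $\nu$ linear equations in $\nu$ unknowns with entire coefficients. For $k\in\mathbf C^+$ off the imaginary axis, a nonzero solution to the homogeneous system would be an eigenfunction with a nonreal eigenvalue. Hence $\Psi$ is unique there, and $\Psi$ and $S$ are meromorphic in $\mathbf C$.

The left side of (2.5) vanishes. This gives (2), and for real $\zeta=k$ it gives unitarity. Since $\Psi(-k,x)S(-k)^{-1}$ also has the form (2.3), we obtain (1).

On an edge, put $u_\pm=\frac12(\psi\pm\psi^{[1]}/ik)$. Then

$$u_\pm'=\pm iku_\pm+Qu_\mp\pm\frac1{2ik}V(u_++u_-).\tag{6.1}$$

Let $\mathcal Z(k)$ be the direct sum over the edges of the maps $(u_-(\ell),u_+(0))\mapsto(u_-(0),u_+(\ell))$. For zero potentials it is a diagonal matrix $Z(k)$.

Integrate the equation for $u_+$ from $0$ and the equation for $u_-$ from $\ell$. Consider the resulting integral operator on bounded functions of $x$ with values in the Hardy space of $\operatorname{Im}k>y_0$. Its norm is $O(\|Q\|_2\,y_0^{-1/2}+\|V\|_1\,y_0^{-1})$. It maps the solution for zero potential into that space: the terms with $Q$ are Fourier transforms of $L^2$ functions, and those with $V$ are $O(1/k)$. Hence $\mathcal Z-Z$ lies in the Hardy space for large $y_0$.

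By (2.2), the amplitudes leaving the vertices are obtained from the arriving ones by the matrix $W(k)=-(B+ikA)(B-ikA)^{-1}$. This rational matrix satisfies (1), so $W=W_\infty+O(1/k)$ with $W_\infty$ hermitian and unitary. Let $\sigma$ interchange the two ends of each edge, and put $U(k)=\operatorname{diag}(I,\sigma)W(k)$. Then

$$S=U_{00}+U_{01}(I-\mathcal ZU_{11})^{-1}\mathcal ZU_{10}.\tag{6.2}$$

Replacing $U(k)$ by $U(\infty)$ and $\mathcal Z$ by $Z$, we obtain a function $S_\infty$ of the form (3.5). It is the scattering matrix of the free graph with boundary matrices $I+W_\infty$ and $I-W_\infty$. After increasing $y_0$, the geometric series gives (3).

Finally, Proposition 3.4 makes the diagonal entries of $Z$ nonconstant monomials in variables $e^{ik\omega_i}$. Substituting commuting strict contractions for those variables turns $Z$ into a strict contraction. The identity $I-\hat S\hat S^\dagger=a(I-ZZ^\dagger)a^\dagger$ then gives (4b). ∎

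**Proposition 6.2** *If $|s_0|<1$, the scattering matrix of a graph satisfies* (4a).

PROOF: In the region $|\operatorname{Im}k|\le3$, $|\operatorname{Re}k|\ge1$, solve the initial-value problem for (6.1) by Volterra iteration. As above, the fundamental matrix differs from that for zero potential by an analytic function that is square integrable over this region. Hence $\mathcal Z-Z$ and its derivative have square-summable suprema over the squares $|\operatorname{Re}k-j|\le1$, $|\operatorname{Im}k|\le1$, where $j$ is an integer with $|j|$ large.

For large $k$, put $\rho=(I+U_{00})^{-1}$ and $Y(k)=U_{11}-U_{10}\rho U_{01}$. For real $k$, put also $C(k)=(\rho U_{01})^\dagger$. The unitarity of $U$ shows that $Y(k)$ is then unitary and that $U_{10}\rho=-YC$. Thus (6.2) gives

$$(I+S)^{-1}=\rho+C^\dagger(I-\mathcal ZY)^{-1}\mathcal ZY\,C.$$

The large poles of $M(k^2)/k$ are real, by (2) and (3). At these poles it has the same principal parts as $C^\dagger h_1C$, where $h_1=i(I+\mathcal ZY)(I-\mathcal ZY)^{-1}$.

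Form $h_0$ from $Z$ and $Y(\infty)$. Then $h_1-h_0=O(\epsilon_m)$ on $\partial\Delta_m$, with $\sum\epsilon_m^2<\infty$. By Rouché's theorem, the large zeros of $\det(I-\mathcal ZY)$ in the strip lie in the discs, with as many in each disc as for $\det(I-ZY(\infty))$.

The matrix $\mathcal ZY$ is unitary on $\mathbf R$ and satisfies $(\mathcal ZY)'=(i\boldsymbol\ell+o(1))\mathcal ZY$ in the strip. So it is strictly contractive above the axis and strictly expansive below it, and those zeros are real. As in Proposition 3.5, the principal part of $h_1$ in $\Delta_m$ is $\tilde w_m(\Gamma_m-k)^{-1}\tilde w_m^\dagger$, with $\Gamma_m$ hermitian and of the same size as $\Lambda_m$.

Integration over $\partial\Delta_m$ gives

$$\tilde w_m(\Gamma_m-x_m)^r\,\tilde w_m^\dagger=w_m(\Lambda_m-x_m)^r\,w_m^\dagger+O(\epsilon_m),\qquad r=0,1.$$

Let $w_m^+$ be a uniformly bounded left inverse of $w_m$. By the case $r=0$, the square matrix $w_m^+\tilde w_m$ is unitary up to $O(\epsilon_m)$. After a unitary change of basis it equals $I+O(\epsilon_m)$. The case $r=0$ now gives $\tilde w_m=w_m+O(\epsilon_m)$, and the case $r=1$ gives $\Gamma_m=\Lambda_m+O(\epsilon_m)$.

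Since $C(k)=C(\infty)+O(1/k)$, we obtain (4.2). The matrix $C(\infty)$ has rank $n$, because $U_{01}U_{01}^\dagger=I-s_0^2>0$ at $k=\infty$. ∎

## 7. THE BOUNDARY MATRICES

The next result adapts the isometry argument of realization theory [1,4] to boundary conditions.

**Proposition 7.1** *Let $S$ be inner and satisfy* (1). *Then $S$ satisfies* (2). *If $K_S$ has a Dirac representation, then $S$ is the scattering matrix of a graph with the lengths $\ell_e$ and the matrices $Q_e$ of* (3.2), *and with $V_e=0$.*

PROOF: By (1) we have $S(-\bar k)^\dagger=S(k)$ and $S(-k)S(k)=I$. Put $\mathcal N(\zeta,k)=K_S(-\bar\zeta,-\bar k)$. Direct substitution gives

$$2G(\zeta,k)=\mathcal N(\zeta,k)+\mathcal N(\zeta,-k)S(k)+S(\zeta)^\dagger\mathcal N(-\zeta,k)+S(\zeta)^\dagger\mathcal N(-\zeta,-k)S(k).\tag{7.1}$$

The kernel $K_S$ remains positive after meromorphic continuation, so (2) follows.

Now let $\Xi_e(k,x)=\Phi_e(-\bar k,x)^\dagger$. Then $\Xi_e^{[1]}=ikJ_e\Xi_e$. Since $J_e$ and $Q_e$ anticommute, $\Xi_e$ solves (2.1) with $V_e=0$. Define $\Psi_0$ by (2.3), and put

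$$\Psi_e(k,x)=2^{-1/2}\big[\Xi_e(k,x)+\Xi_e(-k,x)S(k)\big].$$

By (3.2) and (7.1), the right side of (2.5) vanishes. So $[\cdot,\cdot]$ vanishes on the span of the boundary values of all columns of all the $\Psi(k,\cdot)$.

The hermitian form $i[\cdot,\cdot]$ has signature $(\nu,\nu)$. This span is therefore contained in a $\nu$-dimensional subspace on which the form vanishes. Write that subspace as $\{(Av,Bv):v\in\mathbf C^\nu\}$. Then (2.2) holds, and $\Psi$ is the physical solution. ∎

## 8. THE POTENTIALS

We first give a version of Krein's construction [16] for channels of unequal lengths.

**Proposition 8.1** *Let $H$ be a locally square-integrable $p\times p$ matrix with $H(-t)=H(t)^\dagger$. Let $\mathbf T$ be the compression of $g\mapsto g+H*g$ to $\mathcal D=\mathcal P_{\ell_1}\oplus\dots\oplus\mathcal P_{\ell_p}$. If $\mathbf T$ is positive and invertible, then the reproducing kernel of $\mathcal D$ with the norm $(\phi,\mathbf T\phi)^{1/2}$ has a Dirac representation.*

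PROOF: Suppose first that $H$ is smooth. Let $\mathbf T_{\alpha\beta}$ be the compression of $\mathbf T$ to the functions whose $j$th component is supported in the window $[\alpha,\ell_j-\beta]$. Consider a range of $(\alpha,\beta)$ in which the set of nonempty windows does not change. Let $\delta^-$ and $\delta^+$ be matrix measures with one column for each nonempty window. That column is the unit mass at the left or right end of the window, respectively. Put

$$\gamma^\pm=\delta^\pm-\mathbf T_{\alpha\beta}^{-1}(H*\delta^\pm),\qquad u=\mathbf T_{\alpha\beta}^{-1}\big(e^{-i\bar\zeta t}I\big),$$

where functions are restricted to the windows before inversion. Denote the Fourier transforms of $\gamma^\pm$ by $\Phi^\pm(k)$. The Fourier transform of $u$ is the reproducing kernel $K_{\alpha\beta}(k,\zeta)$ for these windows.

Suppose that a measure $\gamma$ consists of a density on the windows and the atoms $\delta^-c^-+\delta^+c^+$, and that $\gamma+H*\gamma=0$ inside the windows. Then $\gamma=\gamma^-c^-+\gamma^+c^+$, because $\mathbf T_{\alpha\beta}$ is invertible.

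This applies to $\partial_\alpha\gamma^+$, $\partial_\beta\gamma^-$, $\partial_\alpha u$, and $\partial_\beta u$. In each case the atom is minus the value of the original density at the moving end. Reading those values from the integral equations, we get

$$\partial_\alpha\Phi^+=\Phi^-q,\qquad\partial_\beta\Phi^-=\Phi^+q^\dagger,\qquad-(\partial_\alpha+\partial_\beta)K_{\alpha\beta}=\sum_\pm\Phi^\pm(k)\Phi^\pm(\zeta)^\dagger,$$

where

$$q=(\delta^-,H*\delta^+)-\big(H*\delta^-,\mathbf T_{\alpha\beta}^{-1}(H*\delta^+)\big).\tag{8.1}$$

Translation invariance gives $(\partial_\alpha-\partial_\beta)\Phi^\pm=ik\Phi^\pm$. Along $\alpha=\beta=x$, the matrix $\Phi=[\Phi^-,\Phi^+]$ therefore satisfies

$$\Phi'=\Phi\begin{bmatrix}ik&2q\\2q^\dagger&-ik\end{bmatrix},\qquad-\frac d{dx}K_{xx}=\Phi(k)\Phi(\zeta)^\dagger.$$

The kernel $K_{xx}$ is continuous in $x$ and vanishes at $x=\max_j\ell_j/2$. Integrating between consecutive points of the set $\{0,\ell_1/2,\dots,\ell_p/2\}$, we obtain (3.2).

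In general, approximate $H$ locally in $L^2$ by smooth functions. The first term in (8.1) has the entries $H_{ij}(2x-\ell_j)$, so it converges in $L^2(dx)$. The second term, $\Phi$, and $K_{xx}$ converge uniformly in $x$. Thus (3.2) holds in the limit. ∎

The following proposition is the main step in constructing the potentials. It does not assume (1).

**Proposition 8.2** *Let $S_\infty$ be a Lipschitz, decomposable inner function of the form* (4.1) *with $|s_0|<1$. Let $S$ be inner, and suppose that $R=S-S_\infty$ is square integrable on $\mathbf R$ and vanishes at infinity. Then $K_S$ has a Dirac representation.*

PROOF: We exhibit $\mathcal K_S$ as a quotient of a space of the type in Proposition 8.1.

*Step 1: a family of surjective operators.* Since $R\in\mathbf H^2$, we have $\|\chi_\ell R\chi_\ell\|=O(\sqrt\ell)$. Also, $\chi_\ell S_\infty\chi_\ell=s_0\chi_\ell$ for small $\ell$. So we can fix $\delta>0$ with $\|\chi_\delta S\chi_\delta\|<1$.

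For $\ell\le\delta$, define $\Theta_\ell f=Pe^{ik\ell}S^\dagger f$ on $\mathbf H^2$. Then

$$\|\Theta_\ell^\dagger f\|^2=\|f\|^2-\|\chi_\ell S\chi_\ell f\|^2.$$

Hence the $\Theta_\ell$ are onto and have uniformly bounded right inverses.

If $f\in\ker\Theta_\ell$, then $f\mathcal P_\ell\subset\mathcal K_S$. Let $e_\ell=\int_0^\ell e^{ikt}dt$. We claim that the functions

$$fe_\ell,\qquad f\in\ker\Theta_\ell,\quad0<\ell\le\delta,\tag{8.2}$$

are dense in $\mathcal K_S$. Indeed, for $f\in\mathcal K_S$ we have $\Theta_\ell f\to0$ as $\ell\to0$, so $f$ is close to $\ker\Theta_\ell$. These kernels increase as $\ell$ decreases, and $e_\ell/\ell\to1$ boundedly. This proves the claim.

*Step 2: correcting the multipliers.* Write $\Pi_{S_\infty}$ as in (3.4). By subdividing the intervals we may assume that all $\ell_j\le\delta$. Let $X_0\phi=\sum a_j\phi_j$ on $\mathcal D_0=\bigoplus\mathcal P_{\ell_j}$. Then $X_0X_0^\dagger=\Pi_{S_\infty}$, so $X_0$ is a partial isometry. Call its initial space $\mathcal N_0$.

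Choose $r_j\in\mathbf H^2$ with $\Theta_{\ell_j}r_j=-Pe^{ik\ell_j}R^\dagger a_j$. For $\phi_j\in\mathcal P_{\ell_j}$ we have

$$S^\dagger(a_j+r_j)\phi_j=S_\infty^\dagger a_j\phi_j+\big(e^{-ik\ell_j}\phi_j\big)\,e^{ik\ell_j}\big(R^\dagger a_j+S^\dagger r_j\big)\in\mathbf H^2_-.$$

So $X_1\phi=\sum(a_j+r_j)\phi_j$ maps $\mathcal D_0$ into $\mathcal K_S$, and $X_1-X_0$ is Hilbert–Schmidt.

The function $S_\infty^\dagger S$ is continuous on $\mathbf R\cup\{\infty\}$. By Hartman's theorem [22], its commutator with $P$ is compact. Hence $\Pi_S-\Pi_{S_\infty}$ is compact. It follows that $X_1:\mathcal N_0\to\mathcal K_S$ is a Fredholm operator.

*Step 3: removing the cokernel and the kernel.* Choose finitely many functions $f_ie_{d_i}$ of the form (8.2) that, together with $X_1\mathcal N_0$, span $\mathcal K_S$. On $\mathcal D=\mathcal D_0\oplus\bigoplus_i\mathcal P_{d_i}$, put

$$X(\phi,\psi)=X_1\phi+\sum_if_i\psi_i.$$

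This operator is multiplication by a meromorphic matrix $\mathbf a(k)$. It maps $\mathcal N_1=\mathcal N_0\oplus\bigoplus_i\mathbf Ce_{d_i}$ onto $\mathcal K_S$ with a finite-dimensional kernel.

Choose functionals $\lambda_r$ that restrict to a basis of the dual of this kernel, each being the value of one component at one real point $k$. Their common null space $\mathcal N_2$ in $\mathcal N_1$ is mapped bijectively onto $\mathcal K_S$. Now define a quadratic form on $\mathcal D$ by

$$\mathfrak q(\phi,\psi)=\|X(\phi,\psi)\|^2+\big(\|\phi\|^2-\|X_0\phi\|^2\big)+\sum_i\Big(\|\psi_i\|^2-\frac{|\psi_i(0)|^2}{d_i}\Big)+\sum_r|\lambda_r(\phi,\psi)|^2,$$

where $\psi_i(0)$ is the value at $k=0$. The terms after the first are nonnegative, and they vanish simultaneously exactly on $\mathcal N_2$. So $\mathfrak q$ is positive definite, and

$$\|f\|^2=\min\{\mathfrak q(\phi,\psi):X(\phi,\psi)=f\},\qquad f\in\mathcal K_S.\tag{8.3}$$

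*Step 4: conclusion.* The form $\|X(\phi,\psi)\|^2-\|X_0\phi\|^2$ is given by a matrix weight in $L^1(dk)+L^2(dk)$. Each squared point value is the form of a convolution with an exponential. Hence $\mathfrak q$ is the form of an operator $\mathbf T$ as in Proposition 8.1. This operator is invertible, since it is injective and $\mathbf T-I$ is compact.

Let $K$ be the reproducing kernel for $\mathfrak q$. By (8.3), $K_S(k,\zeta)=\mathbf a(k)K(k,\zeta)\mathbf a(\zeta)^\dagger$. Left multiplication by $\mathbf a(k)$ preserves the differential equation in (3.2), and so Proposition 8.1 completes the proof. ∎

## 9. BOUND STATES

Bound states are removed by shifting the energy.

**Proposition 9.1** *Let $S$ satisfy* (1), (2), (3) *with $|s_0|<1$. For large $\mu$, put*

$$h(k)=\frac{M(k^2-\mu)-M(-\mu)}k,\qquad\tilde S=(I+ih)(I-ih)^{-1}.$$

(a) *$h$ is a Herglotz function that is bounded on the positive imaginary axis, and $\tilde S$ is inner and satisfies* (1).

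(b) *$\tilde S(k)=S\big(k\sqrt{1-\mu/k^2}\big)+O(1/k)$ as $k\to\pm\infty$.*

(c) *If $\tilde S$ is the scattering matrix of a graph, then so is $S$.*

PROOF: By (1) and (2), $M$ is a Herglotz function of $k^2$. By (3), $M(-y^2)$ is finite and $O(y)$ for large $y$. So for large $\mu$,

$$M(k^2-\mu)-M(-\mu)=\sum_j\frac{k^2}{k_j^2-k^2}\,\gamma_j,\qquad k_j>0,\quad\gamma_j\ge0.$$

This gives (a).

With $\kappa=k\sqrt{1-\mu/k^2}$, equation (2.6) yields

$$(I+ih(k))(I+S(\kappa))=2S(\kappa)+O(1/k),\qquad(I-ih(k))(I+S(\kappa))=2I+O(1/k).$$

This gives (b).

For (c), subtract $\mu I$ from each $V_e$. Then apply the map $\psi_0'(0)\mapsto\psi_0'(0)-M(-\mu)\psi_0(0)$ to the subspace defining the boundary condition. This map preserves $[\cdot,\cdot]$, and the new graph has the Weyl function $M$. ∎

## 10. THE SOLUTION TO THE INVERSE PROBLEM

When $S$ has narrow resonances, Proposition 8.2 does not apply directly. We first add channels through which every resonance can decay.

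**Proposition 10.1** *If $S$ satisfies* (1), (2), (3), (4a) *with $|s_0|<1$, then it is the scattering matrix of a graph.*

PROOF: Let $h$ be as in Proposition 9.1. The energy shift changes the poles by $O(1/k)$ and the residues by a factor $1+O(1/k^2)$. So (4a) holds with $h$ in place of $M(k^2)/k$. Let $\epsilon_m^2$ be the $m$th term in (4.2), and put

$$C_1=C(C^\dagger C)^{-1},\qquad\tilde w_m=w_m+C_1(v_m-C^\dagger w_m).$$

Then $C^\dagger\tilde w_m=v_m$ and $\tilde w_m-w_m=O(\epsilon_m)$. Define

$$h_1=h_0+\varrho+\sum_m\Big[\tilde w_m(\Gamma_m-k)^{-1}\tilde w_m^\dagger-w_m(\Lambda_m-k)^{-1}w_m^\dagger\Big],\tag{10.1}$$

where the sum is over large $|x_m|$. The rational function $\varrho$ removes the finitely many remaining principal parts of $h_0$. It also adds the remaining principal parts of $h$, multiplied by $C_1$ on the left and $C_1^\dagger$ on the right.

Outside $\Delta_m$, the $m$th bracket equals $d_m/(x_m-k)+O(\epsilon_m|x_m-k|^{-2})$ with $d_m=O(\epsilon_m)$. Hence the series converges. Replacing principal parts in the Herglotz representation of $h_0$, we see that $h_1$ is a Herglotz function. The functions $h$ and $C^\dagger h_1C$ have the same principal parts and are bounded as $k\to i\infty$. So they differ by a hermitian constant.

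Let $S_1$ be the Cayley transform of $h_1$. That of $h_0$ is $-ZY$. We claim that $S_1+ZY$ is square integrable on $\mathbf R$ and vanishes at infinity.

For large real $k$, let $r(k)$ be the sum of $\varrho$ and of those brackets in (10.1) for which $k\notin\Delta_m$. Up to $O(1/k)$, it equals

$$\sum_m\frac{d_m}{x_m-k-i}+O\Big(\sum_m\frac{\epsilon_m}{1+|x_m-k|^2}\Big).$$

The $x_m$ are uniformly separated, so the first sum belongs to $\mathbf H^2$ by Hilbert's inequality. Thus $r$ is square integrable and tends to zero. Outside the discs we have $|S_1+ZY|\le2|r|$.

For real $k\in\Delta_m$, write

$$h_0=g+w_m(\Lambda_m-k)^{-1}w_m^\dagger,\qquad h_1=g+r+\tilde w_m(\Gamma_m-k)^{-1}\tilde w_m^\dagger.$$

Here $g$ is hermitian, and it is uniformly bounded by Proposition 3.5 and the maximum principle. With $\tau=(g+i)^{-1}$,

$$(h_0+i)^{-1}=\tau-\tau w_m\big(\Lambda_m-k+w_m^\dagger\tau w_m\big)^{-1}w_m^\dagger\tau.$$

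The imaginary part of $w_m^\dagger\tau w_m$ is uniformly negative definite, so the inverse on the right is uniformly bounded. Comparing with the same formula for $h_1$, we get $S_1+ZY=O(|r|+\epsilon_m)$. This proves the claim.

The function $-ZY$ is Lipschitz and decomposable, and it has no constant term. By Proposition 8.2, $K_{S_1}$ has a Dirac representation. By (3.1),

$$K_{\tilde S}(k,\zeta)=F(k)K_{S_1}(k,\zeta)F(\zeta)^\dagger,\qquad F=(I-ih)^{-1}C^\dagger(I-ih_1).$$

So $K_{\tilde S}$ has one too. Propositions 7.1 and 9.1(c) complete the proof. ∎

## 11. THE EDGE LENGTHS

We now give conditions under which $S_\infty$ is decomposable. The first step is to show that it is rational. Results of this kind for Fourier quasicrystals are due to Olevskii and Ulanovskii [21] and to Gonçalves [9, Theorem 5], whose theorem essentially covers the scalar Lipschitz case. We need a version for matrix entries, and we use a Padé argument.

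**Proposition 11.1** *A scalar meromorphic function $F$ of exponential type that is given by a series* (4.1) *is a quotient of exponential polynomials.*

PROOF: Choose $b$ so that the characteristic of $F$ is at most $br/(2\pi)$ for large $r$. Let $\Omega_m$ be the set of sums of $m$ elements of the finite set $\{0\}\cup(\mathcal T\cap[0,3b])$. Its cardinality grows polynomially in $m$, so $\#\Omega_{m+1}<2\,\#\Omega_m$ for some $m$. Integrating over $s\in\mathbf R$, we find an $s$ with

$$\#\big((\Omega_m+s)\cap[0,2b]\big)>\#\big((\Omega_{m+1}+s)\cap(2b,3b]\big).$$

So there is an exponential polynomial $D\ne0$, with frequencies in the set on the left, such that $DF$ has no frequencies in $(2b,3b]$.

Let $N$ be the part of $DF$ with frequencies in $[0,2b]$, and put $R=DF-N$ and $y=\operatorname{Im}k$. Then $R=O(e^{-3by})$ for $y\ge y_0$, and $R=O\big((1+|F|)e^{2b\max(-y,0)}\big)$ everywhere. Let $\mathsf m(r)$ and $\mathsf N(r)$ be the proximity and counting functions of $F$. If $R\not\equiv0$, Jensen's formula gives

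$$-\mathsf N(r)-O(\log r)\le\frac1{2\pi}\int_0^{2\pi}\log|R(re^{i\vartheta})|\,d\vartheta\le\mathsf m(r)-\frac{br}\pi+O(1).$$

This contradicts the choice of $b$. Hence $F=N/D$. ∎

The next proof uses Fejér averaging, in the way it is used in [7,8] to write positive trigonometric polynomials as sums of squares.

**Proposition 11.2** *Let $(\mathbf Og)(t)=\sum_\gamma o_\gamma(t)g(t-\gamma)$ be a finite sum whose coefficients are matrix-valued step functions. Suppose that $\mathbf O=\chi_L\mathbf O\chi_L\ge c\chi_L$ with $c>0$. Then $\mathbf O$ is a finite sum $\sum_ja_j\chi_{\ell_j}a_j^\dagger$, where the $a_j$ are columns of exponential polynomials with nonnegative frequencies.*

PROOF: The coefficients are determined by $\mathbf O$, so $o_\gamma(t)=0$ unless both $t$ and $t-\gamma$ lie in $[0,L]$. The shifts $\gamma$ generate a group isomorphic to $\mathbf Z^d$. Let $\Omega$ be a large cube in that group, and put

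$$\tilde o_\gamma=\frac{\#\Omega}{\#(\Omega\cap(\Omega+\gamma))}\,o_\gamma.$$

The corresponding operator $\tilde{\mathbf O}=\chi_L\tilde{\mathbf O}\chi_L$ is selfadjoint. It tends to $\mathbf O$ in norm as the cube grows, so we may assume that $\tilde{\mathbf O}\ge0$.

Consider the block matrix

$$\mathcal G(t)=\big[\tilde o_{\gamma-\gamma'}(t+\gamma)\big]_{\gamma,\gamma'\in\Omega}.$$

It is a step function with compact support. It is nonnegative, as one sees by testing $\tilde{\mathbf O}$ on $\sum_{\gamma\in\Omega}v_\gamma\mathbf 1_{J+\gamma}$ for a sufficiently short interval $J$ about $t$. Hence it is a finite sum

$$\mathcal G=\sum_j\mathbf 1_{[t_j,\,t_j+\ell_j]}\,v_jv_j^\dagger.$$

Multiplication by $e^{ik\gamma}$ is translation by $\gamma$ in the variable $t$. Therefore

$$\frac1{\#\Omega}\sum_{\gamma,\gamma'\in\Omega}e^{ik\gamma}\,\mathcal G_{\gamma\gamma'}\,e^{-ik\gamma'}=\mathbf O.$$

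This is the required formula, with $a_j=(\#\Omega)^{-1/2}\sum_\gamma v_{j,\gamma}e^{ik(t_j+\gamma)}$. If $v_{j,\gamma}\ne0$, then $o_0(t+\gamma)\ne0$ on $(t_j,t_j+\ell_j)$, and so $t_j+\gamma\ge0$. ∎

**Proposition 11.3** *Let $S$ be an inner function given by a series* (4.1).

(a) *If $S$ has exponential type, in particular if it is Lipschitz, and it satisfies* (4b), *then $S$ is decomposable.*

(b) *If $S$ is Lipschitz and $n=1$, then $S$ is decomposable.*

(c) *If $S$ is Lipschitz, then $(\det S)S$ is decomposable.*

PROOF: By Propositions 3.2 and 11.1, in each case $DS=N$ for exponential polynomials $N$ and $D\neq0$, with $D$ scalar.

(a) Keep only the terms of this identity whose frequencies lie in one suitable coset of the group generated by the $\omega_i$. This shows that $\hat S$ is rational. By Kronecker's theorem it is unitary at its regular points on the torus. According to [4, Theorem 2.1], a rational inner matrix on the polydisc that satisfies the inequality in (4b) has the form (3.5), with a finite unitary $U$ and with coordinate functions on the diagonal of $Z$. Hence $S$ is decomposable.

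(b) Let $\theta=\det S$, which we may assume to be nonconstant. We now write $\theta=N/D$ in lowest terms, with $0$ as the smallest frequency of $D$. By Propositions 3.2 and 3.3, $D$ and $1/D$ are bounded in $\mathbf C^+$. Since $N\bar N=D\bar D$ on $\mathbf R$, unique factorization gives $N=ce^{ikL}\bar D$ with $|c|=1$ and $L>0$. It follows that

$$D\,\mathcal K_\theta=\mathbf H^2\cap e^{ikL}\mathbf H^2_-=\mathcal P_L.$$

Therefore $\mathbf O_\theta:=D\Pi_\theta D^\dagger=DPD^\dagger-NPN^\dagger$ satisfies the hypotheses of Proposition 11.2. Dividing the resulting $a_j$ by $D$, we obtain (3.4) for $\theta$.

(c) Keep this notation, and let $\theta$ act on $\mathbf C^n$-valued functions. The matrix $S_*=\theta S^{-1}$ is inner, and $\theta=SS_*=S_*S$. So $0\le\Pi_S\le\Pi_\theta$ and $0\le\Pi_{S_*}\le\Pi_\theta$.

Both $|S|$ and $|S_*|$ are at most $\max(1,|\theta|)$ in $\mathbf C$. Hence $DS$ and $DS_*$ are entire, and by Ritt's theorem they are exponential polynomials. Proposition 11.2 therefore applies to $D(\Pi_\theta+\Pi_S)D^\dagger$ and to $D(2\Pi_\theta-\Pi_{S_*})D^\dagger$, both of which lie between $\mathbf O_\theta$ and $2\mathbf O_\theta$. We now obtain (3.4) for $\theta S$ from the identity

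$$2\Pi_{\theta S}=(\Pi_\theta+\Pi_S)+S\,(2\Pi_\theta-\Pi_{S_*})\,S^\dagger.\qquad∎$$

## 12. BOUNDED TIME DELAY

It remains to transfer (3) from a half plane to the real axis.

**Proposition 12.1** *Let $S$ be Lipschitz and satisfy* (1), (2), (3). *Then $bS$ is inner for some finite product $b(k)=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}$ with $\kappa_j>0$. The series $S_\infty$ extends to a Lipschitz inner function satisfying* (1). *The difference $R=S-S_\infty$ is square integrable on $\mathbf R$ and vanishes at infinity.*

PROOF: By (2), $|S|^2\le1+2|S|\operatorname{Im}k/|\operatorname{Re}k|$ in $\mathbf C^+$. Together with (3), this shows that $S$ is bounded in $\mathbf C^+$ except near finitely many poles on the imaginary axis. This gives $b$.

Choose $\tau_j\to+\infty$ so that $S_\infty(k+\tau_j)\to S_\infty(k)$ for $\operatorname{Im}k>y_0$. The functions $(bS)(k+\tau_j)$ have the same limit there, and they are uniformly Lipschitz in $\overline{\mathbf C^+}$. So $S_\infty$ is inner and Lipschitz. It inherits the symmetry in (1) from $S$, because it is uniquely determined by $S$.

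The series $\det S_\infty$ has a leading term. We can therefore choose $y_1>y_0$ so that $S_\infty^{-1}$ and $S^{-1}$ are bounded on the line $\operatorname{Im}k=y_1$. Since $R(\bar k)^\dagger=-S(k)^{-1}R(k)S_\infty(k)^{-1}$, the function $R$ is bounded and square integrable on both lines $\operatorname{Im}k=\pm y_1$.

Let $\beta$ be the Blaschke product for the half plane $\operatorname{Im}k>-y_1$ whose zeros $z$ are the points $i\kappa_j$ and the poles of $\det(bS)\det S_\infty$ in that half plane. By Proposition 3.2, $\beta R$ is analytic in the strip between the two lines. For real $x$,

$$-\log|\beta(x)|^2\le8y_1^2\sum_z|x-z|^{-2}=O(1).$$

Since $R$ has finite order, the Phragmén–Lindelöf principle shows that $\beta R$ is bounded in the strip. It is then the Poisson integral of its boundary values, so it is square integrable on $\mathbf R$. The same holds for $R$. Being Lipschitz, $R$ vanishes at infinity. ∎

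## 13. SOME EXPLICIT EXAMPLES

The first example shows that Levinson's theorem imposes no restriction once finite edges are allowed.

**Example 13.1** The function $((k-i)/(k+i))^2$ violates Levinson's theorem, and so it is not a half-line scattering matrix [3, Example 26.9]. On the other hand, for every $\epsilon>0$ and every integer $m\ge0$,

$$S(k)=e^{ik\epsilon}\Big(\frac{k-i}{k+i}\Big)^m$$

is inner and Lipschitz and satisfies (1) and (3). It satisfies (2) by Proposition 7.1. By Theorem 5.2(a) it is the scattering matrix of a graph.

Kurasov and Sarnak [17] obtained Fourier quasicrystals from the spectra of graphs. The next example goes in the opposite direction.

**Example 13.2** Let $f$ be a nonconstant, real, even exponential polynomial with only real zeros and with $\inf_{\mathbf R}(|f|+|f'|)>0$. Its zeros form a Fourier quasicrystal [21]. The function $S=(f-if')/(f+if')$ is inner and Lipschitz and satisfies (1), (2), (3) with $S=S_\infty$. By Theorem 5.3(b), $-kf'(k)/f(k)$ is the Weyl function $M(k^2)$ of a free graph with one lead. Its poles are exactly the zeros of $f$.

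The last example shows that the Lipschitz assumption in Theorem 5.2(a) cannot be dropped.

**Example 13.3** The Motzkin form $\mathcal M(x,y,z)=x^4y^2+x^2y^4+z^6-3x^2y^2z^2$ is nonnegative but is not a sum of squares of real polynomials [19]. Take $\alpha_1,\alpha_2,\alpha_3\in(0,1/6)$ with $1,\alpha_1,\alpha_2,\alpha_3$ rationally independent. Let

$$q(k)=\mathcal M(\sin\alpha_1k,\sin\alpha_2k,\sin\alpha_3k)=q_-(k)+q_0+q_+(k),$$

where the terms are grouped by the sign of their frequencies. Put

$$h(k)=i\Big(q_0+2q_+(k)+\frac{2q(k)e^{ik}}{1-e^{ik}}\Big)=i\big(q_+(k)-q_-(k)\big)-q(k)\cot\frac k2.$$

This function is real and odd on $\mathbf R$, and its series in $\mathbf C^+$ has only nonnegative frequencies. Its principal parts are $2q(2\pi m)/(2\pi m-k)$ for $m\in\mathbf Z$. Subtracting their imaginary parts from $\operatorname{Im}h$ leaves a bounded harmonic function in $\mathbf C^+$ that vanishes on $\mathbf R$. So $h$ is a Herglotz function. Its Cayley transform $S$ has exponential type and satisfies (1), (2), (3) with $S=S_\infty$.

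Suppose that $S$ were the scattering matrix of a graph, with or without potentials. By Proposition 6.1, (3.3) would hold with quotients $a_j$ of exponential polynomials. Put $g_j=\frac12(1-e^{ik})(1-ih)a_j$. By (3.1), with $y=\operatorname{Im}k$,

$$\sum_j\frac{1-e^{-2\ell_jy}}{2y}\,|g_j(k)|^2=|1-e^{ik}|^2\,\frac{\operatorname{Im}h(k)}{2y}.$$

The right side is locally bounded in $\mathbf C$. So the $g_j$ are entire, and hence they are exponential polynomials. Letting $k\to2\pi m$, we get

$$q(2\pi m)=\sum_j\ell_j\,|g_j(2\pi m)|^2,\qquad m\in\mathbf Z.$$

Regard the frequencies modulo $1$, and split each $g_j$ according to the cosets of the group generated by $\alpha_1,\alpha_2,\alpha_3$. Comparing the terms whose frequencies lie in that group, we find that $\mathcal M(\sin\vartheta_1,\sin\vartheta_2,\sin\vartheta_3)$ is a finite sum of squared moduli of trigonometric polynomials. The lowest-order Taylor terms at the origin then express $\mathcal M$ as a sum of squares, which is a contradiction. Thus no graph has the scattering matrix $S$.
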